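# The approximate amenability conjecture for Segal algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghahramani conjectured that no proper Segal algebra on a locally compact group is approximately amenable. We disprove this: an almost connected group carries a proper approximately amenable Segal algebra if and only if it is amenable and is not a SIN group. On the other hand, we prove the conjecture for all symmetric and pseudosymmetric Segal algebras, on every locally compact group. This follows from a general theorem that produces bounded approximate identities in approximately amenable algebras. The same theorem shows that if the Fourier algebra $A(G)$ is approximately amenable, or merely operator approximately amenable, then $G$ is amenable.

## 1. Introduction

A Banach algebra $A$ is *approximately amenable* [9] if every bounded derivation from $A$ into a dual bimodule is a pointwise norm limit of a net of inner derivations.

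A *Segal algebra* on a locally compact group $G$ is a dense subspace $S\subseteq L^1(G)$, complete in a norm $\|\cdot\|_S\ge\|\cdot\|_1$, on which left translations act isometrically and strongly continuously. It is *proper* if $S\ne L^1(G)$. Suppose that the right translations $f\mapsto f*\delta_y$ also act strongly continuously on $S$. Following Reiter [18], $S$ is *symmetric* if they are isometric. It is *pseudosymmetric* if it contains probability densities supported in arbitrarily small neighbourhoods of the identity. For example, $L^1\cap L^p$ ($p<\infty$), $L^1\cap C_0$ and $L^1\cap A(G)$ are pseudosymmetric on every $G$.

A group is *SIN* if its identity has a base of conjugation-invariant neighbourhoods. It is *almost connected* if its quotient by the identity component is compact.

### Previous results

Dales and Loy [6] conjectured that no proper Segal algebra on $\mathbb T$ is approximately amenable. Choi and Ghahramani [4] proved this for $\mathbb T^d$ and $\mathbb R^d$. In 2011 Ghahramani conjectured it for all locally compact groups (see [2]). Alaghmandan proved it for abelian groups and some compact groups [1], and then for all SIN groups [2]. To my knowledge this is the best previous result; the general case is posed as a question in [2].

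For Fourier algebras, Ghahramani and Stokke [12] showed that $A(G)$ is approximately amenable if $G$ is amenable and has an open abelian subgroup. Choi, Ghahramani and Zhang [5] showed that $A(G)$ is not operator approximately amenable if $G$ contains $\mathbb F_2$ as a closed subgroup.

Ghahramani and Read [11] showed that an approximately amenable algebra need not have a bounded approximate identity.

### New results

**Theorem A.** *Let $G$ be an amenable locally compact group with an open, almost connected subgroup that is not SIN. Then $G$ carries a proper approximately amenable Segal algebra.*

*An almost connected group carries such an algebra if and only if it is amenable and not SIN.*

The examples are explicit. Realize the $ax+b$ group as $\mathbb R^2$ with product $(s,b)(s',b')=(s+s',e^{-s'}b+b')$, so that Lebesgue measure is left Haar measure. The functions with

$$\|f\|_S=\|f\|_1+\sum_{n=1}^\infty\int_{\mathbb R}\Big|\int_{\mathbb R}f(s,b)e^{inb}\,db\Big|\,ds<\infty \tag{1.1}$$

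form a proper approximately amenable Segal algebra.

A two-sided approximate identity $(e_\alpha)$ is *multiplier-bounded* if there is a constant $C$ with $\|e_\alpha x\|,\|xe_\alpha\|\le C\|x\|$ for all $\alpha$ and $x$.

**Theorem B.** *An approximately amenable Banach algebra $A$ has a bounded approximate identity in each of the following cases:*

*(a) $A$ has a multiplier-bounded approximate identity;*

*(b) $A$ is commutative and $\{x\in A:x\in xA\}$ is dense in $A$.*

*The same holds for completely contractive Banach algebras that are operator approximately amenable.*

Case (a) was known under the stronger hypothesis of *bounded* approximate amenability [5, Theorem 3.3]. Case (b) includes every regular Tauberian Banach function algebra.

**Theorem C.** *Let $G$ be any locally compact group.*

1. *No proper symmetric or pseudosymmetric Segal algebra on $G$ is approximately amenable.*
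2. *$A(G)$ is operator approximately amenable if and only if $G$ is amenable. In particular, if $A(G)$ is approximately amenable, then $G$ is amenable.*
3. *If $G$ is a Lie group (discrete groups included), then $A(G)$ is approximately amenable if and only if $G$ is amenable and its identity component is abelian.*
4. *No proper abstract Segal algebra of $A(G)$ is approximately amenable.*

Part 4 was proved in [1] for amenable $G$.

Sections 3–5 prove Theorem A. Sections 6–8 are independent of them and prove Theorems B and C.

## 2. Conventions

Write $A^\#=\mathbb C1\oplus_1A$, and let $\pi$ denote the product map. By [9, Proposition 2.6] and [10, Theorem 2.1], $A$ is approximately amenable if and only if:

> **(D)** For every finite $F\subseteq A$ and $\varepsilon>0$ there is $M\in A^\#\widehat\otimes A^\#$ with $\pi(M)=1$ and $\|aM-Ma\|\le\varepsilon$ for all $a\in F$.

Approximately amenable algebras have left and right approximate identities [9].

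*Operator approximate amenability* is defined using completely bounded derivations into dual operator bimodules. It implies (D) for the operator space projective tensor product; compare [5, §4]. Indeed, put $K=\ker\pi$. The derivation $a\mapsto a\otimes1-1\otimes a$ into $K^{**}$ is approximately inner. By the theorems of Goldstine and Mazur, it can be approximated on $F$ by $a\mapsto ak-ka$ with $k\in K$. Take $M=1\otimes1-k$.

Convolution is written as juxtaposition, and $1$ also denotes the unit of $M(G)$. Every Segal algebra satisfies $\|gf\|_S\le\|g\|_1\|f\|_S$, and $L^1(G)S$ is dense in $S$ [18]. Consequently:

> **(E)** If $(g_\alpha)$ is a bounded left approximate identity of $L^1(G)$, then $\|g_\alpha f-f\|_S\to0$ for every $f\in S$.

## 3. A sufficient condition

A proper Segal algebra has no bounded *right* approximate identity. If $(e_\alpha)$ were one, with bound $C$, then

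$$\|f\|_S=\lim\|fe_\alpha\|_S\le C\|f\|_1, \tag{3.1}$$

so $S$ would be closed in $L^1(G)$. This argument does not apply on the left, as Leinert [15] observed for abstract Segal algebras. We exploit this asymmetry. The idea that a one-sided bound can suffice for approximate amenability comes from [11].

**Proposition 3.1.** *Let $S$ be a Segal algebra on an amenable group $G$. If $S$ has a right approximate identity and a left approximate identity bounded in $\|\cdot\|_S$, then $S$ is approximately amenable.*

*Proof.* Unmarked norms are those of $S^\#$ and $S^\#\widehat\otimes S^\#$. Let $C$ bound the left approximate identity. Fix $\eta>0$ and a finite subset $F$ of the unit ball of $S$. Throughout, $a$ ranges over $F$.

Choose $u\in S$ with $\|a-au\|\le\eta$. Then choose $v\in S$ with $\|v\|\le C$ and $\|1-u\|\,\|a-va\|\le\eta$. Put
$$M_0=(1-u)\otimes(1-v),\qquad w=u+v-uv.$$
Then $\pi(M_0)=1-w$, and
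$$\|aw-wa\|\le\|aM_0-M_0a\|\le(C+2)\eta .$$

By Johnson's theorems [13], $L^1(G)$ has a bounded approximate diagonal. Using (E), we can therefore choose a finite sum $m=\sum x_i\otimes y_i\in L^1(G)\otimes L^1(G)$ with
$$\sum\|x_i\|_1\|y_i\|_1\le K,\qquad \|am-ma\|_{L^1\widehat\otimes L^1}\|w\|\le\eta,\qquad\|\pi(m)w-w\|\le\eta ,$$
where $K$ depends only on $G$. Finally, choose $z\in S$ with $\|z\|\le C$ and $\sum\|x_i\|_1\|zy_iw-y_iw\|\le\eta$. Set
$$d=\sum x_iz\otimes y_iw\in S\otimes S,\qquad r=w-\pi(d).$$
Then $\|r\|\le2\eta$, and
$$ad-da=\sum\big(ax_iz\otimes y_iw-x_iz\otimes y_iaw\big)+\sum x_iz\otimes y_i(aw-wa).$$

The first sum is the image of $am-ma$ under the map $x\otimes y\mapsto xz\otimes yw$ from $L^1\widehat\otimes L^1$ to $S\widehat\otimes S$. This map has norm at most $C\|w\|$, so the first sum has norm at most $C\eta$. The second sum has norm at most $KC(C+2)\eta$.

Thus $M=M_0+d+r\otimes1$ satisfies $\pi(M)=1$ and
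$$\|aM-Ma\|\le\big((C+2)(1+KC)+C+4\big)\eta .$$
This proves (D). ∎

## 4. The counterexamples

For a closed subgroup $H\le G$, let $H'$ be its closed commutator subgroup. Let $\widehat H=\operatorname{Hom}(H,\mathbb T)$ be the Pontryagin dual of $H/H'$. For $k$ in the normalizer of $H$, put $\chi^k(h)=\chi(k^{-1}hk)$. In this section we assume:

> **(★)** $H$ is a closed subgroup of $G$ with open normalizer $N$. The set $\Lambda\subseteq\widehat H$ is countably infinite and meets each compact set in a finite set. No $\chi\in\Lambda$ has open stabilizer in $N$.

For $\chi\in\widehat H$ and $\mu\in M(G)$, define
$$V_\chi=\{\varphi\in C_b(G):\|\varphi\|_\infty\le1,\ \varphi(xh)=\varphi(x)\chi(h)\text{ for all }x\in G,\ h\in H\},$$
$$p_\chi(\mu)=\sup_{\varphi\in V_\chi}\Big|\int\varphi\,d\mu\Big|.$$

Regard $M(H)$ as a subalgebra of $M(G)$, and write $\hat\nu(\chi)=\int\chi\,d\nu$ for $\nu\in M(H)$. The set $V_\chi$ is invariant under left translation. So for $\sigma,\mu\in M(G)$ and $\nu\in M(H)$,

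$$p_\chi(\mu)\le\|\mu\|,\qquad p_\chi(\sigma\mu)\le\|\sigma\|\,p_\chi(\mu),\qquad p_\chi(\mu\nu)=|\hat\nu(\chi)|\,p_\chi(\mu). \tag{4.1}$$

Define
$$S=\Big\{f\in L^1(G):\ \|f\|_S:=\|f\|_1+\sum_{\chi\in\Lambda}p_\chi(f)<\infty\Big\}.$$

**Theorem 4.1.** *Under (★), $S$ is a proper Segal algebra. It has a right approximate identity, and a left approximate identity bounded by $8$ in $\|\cdot\|_S$. If $G$ is amenable, then $S$ is approximately amenable.*

*Proof.* **Step 1: cut-offs.** There is a net $(\nu_i)$ in $L^1(H)$ with $\|\nu_i\|\le2$ such that:

- each $\hat\nu_i$ vanishes at all but finitely many points of $\Lambda$;
- $\hat\nu_i\to1$ pointwise;
- $\nu_if\to f$ and $f\nu_i\to f$ in $L^1(G)$ for every $f\in L^1(G)$.

To see this, note that the natural map $L^1(H)\to L^1(H/H')$ is surjective, hence open, and preserves Fourier transforms. Functions with compactly supported transform are dense in $L^1(H/H')$, so they are dense in $L^1(H)$. Take probability densities on $H$ with supports shrinking to the identity, and approximate them increasingly well by such functions.

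By (4.1), each map $g\mapsto g\nu_i$ is bounded from $L^1(G)$ to $S$.

**Step 2: $S$ is a proper Segal algebra.** The seminorms $p_\chi$ are $L^1$-continuous, so $S$ is complete by Fatou's lemma. It is dense in $L^1(G)$ by Step 1. Left translations are isometric by (4.1). They act strongly continuously, because
$$p_\chi(\delta_xf-f)\le\min\{\|\delta_xf-f\|_1,\ 2p_\chi(f)\}$$
and $\sum p_\chi(f)<\infty$.

Each $V_\chi$ contains a function equal to $1$ at the identity. Indeed, choose $\psi\in C_c(G)$ so that $\varphi_0(x)=\int_H\psi(xh)\overline{\chi(h)}\,dh$ equals $1$ there, and take $\varphi_0/\max(1,|\varphi_0|)$.

Hence, given finitely many $\chi\in\Lambda$, a probability density $f\in L^1(G)$ supported near the identity has $p_\chi(f)\ge1/2$ for all of them. So no inequality $\|f\|_S\le C\|f\|_1$ holds on $L^1(G)$. By the open mapping theorem, $S\neq L^1(G)$.

**Step 3: a right approximate identity.** Let $F\subseteq S$ be finite and $\varepsilon>0$. Choose $u_0\in S$ such that $f':=f-fu_0\in S$ satisfies $\|f'\|_1<\varepsilon$ for all $f\in F$. By (4.1),
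$$\sum_{\chi\in\Lambda} p_\chi(f'-f'\nu_i)=\sum_{\chi\in\Lambda}|1-\hat\nu_i(\chi)|\,p_\chi(f')\longrightarrow0 .$$
Also $\|f'-f'\nu_i\|_1<3\varepsilon$. So some $\nu=\nu_i$ satisfies $\|f'-f'\nu\|_S<4\varepsilon$ for all $f\in F$.

Since $g\mapsto g\nu$ is bounded from $L^1(G)$ to $S$, there is $w\in L^1(G)$ with $\|(f'-f'w)\nu\|_S<\varepsilon$ for all $f\in F$. The element $u=u_0+(1-u_0)w\nu$ lies in $S$, and
$$\|f-fu\|_S=\|f'-f'w\nu\|_S<5\varepsilon\qquad(f\in F).$$

**Step 4: a bounded left approximate identity.** Let $F\subseteq L^1(G)$ be finite and $\varepsilon>0$. Choose $\nu=\nu_i$, and $w\in L^1(G)$ with $\|w\|_1=1$, such that
$$\|\nu f-f\|_1<\varepsilon,\qquad\|wf-f\|_1<\varepsilon\qquad(f\in F).$$
Let $\Lambda_0=\{\chi\in\Lambda:\hat\nu(\chi)\ne0\}$, a finite set. Let $\Gamma$ be the countable subgroup of $\widehat H$ that it generates algebraically.

For $\chi\in\Lambda_0$ and $\gamma\in\Gamma$, the set $\{k\in N:\chi^k=\gamma\}$ is empty or a coset of the stabilizer of $\chi$. That stabilizer is a closed subgroup that is not open, so it is nowhere dense. By Baire's theorem, there are $k\in N$ arbitrarily close to the identity with $\chi^k\notin\Gamma$ for all $\chi\in\Lambda_0$. Fix such a $k$ with
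$$\|\delta_k\nu f-\nu f\|_1<\varepsilon\qquad(f\in F).$$

There is a probability measure $\rho$ on $H$ with

$$\sum_{\chi\in\Lambda_0}\big(|1-\hat\rho(\chi)|+|\hat\rho(\chi^k)|\big)\le1. \tag{4.2}$$

Indeed, $H$ has dense image in the Bohr compactification of $H/H'$. In that compact group, the Haar probability measure of the annihilator of $\Gamma$ has Fourier transform $\mathbf 1_\Gamma$. Approximate it weak* by finitely supported probability measures on the image of $H$.

Now put
$$v=w\,(1-\rho+\rho\delta_k)\,\nu .$$
Then $\|v\|_1\le6$. For $f\in F$,
$$vf-f=(w\nu f-f)+w\rho(\delta_k\nu f-\nu f),$$
so $\|vf-f\|_1<3\varepsilon$.

If $\chi\in\Lambda\setminus\Lambda_0$, then $p_\chi(v)=0$. If $\chi\in\Lambda_0$, write $\rho\delta_k=\delta_k\rho'$, where $\rho'=\delta_{k^{-1}}\rho\delta_k\in M(H)$ has transform $\hat\rho(\chi^k)$ at $\chi$. Then (4.1) gives
$$p_\chi(v)\le2\big(|1-\hat\rho(\chi)|+|\hat\rho(\chi^k)|\big).$$
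By (4.2), $\|v\|_S\le8$.

These elements $v$, indexed by $(F,\varepsilon)$, form a bounded left approximate identity of $L^1(G)$. By (E) they form one for $S$. The last assertion of the theorem now follows from Proposition 3.1. ∎

Example (1.1) is the case $H=\{0\}\times\mathbb R$ and $\Lambda=\{b\mapsto e^{inb}:n\ge1\}$, where each stabilizer is $H$. Condition (★) also holds for some totally disconnected groups, such as $\mathbb Q_p\rtimes\mathbb Q_p^\times$ with $H=\mathbb Q_p$.

## 5. Proof of Theorem A

**Lemma 5.1.** *Every amenable, almost connected, non-SIN group $G$ satisfies (★) for some $H$ and $\Lambda$.*

*Proof.* By the Gleason–Yamabe theorem, $G$ has arbitrarily small compact normal subgroups whose quotients are Lie groups with finitely many components. If all these quotients were SIN, then $G$ would be SIN. Fix a non-SIN quotient $P$. Let $P_0$ be its identity component, and let $R$ be the solvable radical of $P_0$. Since $P_0$ is amenable, $P_0/R$ is compact [17, Chapter 3].

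We claim that some closed normal subgroup $H$ of $P_0$ satisfies $[P_0,H]\not\subseteq H'$. Suppose not. Then $[P_0,R]\subseteq R'$ and $[P_0,R']\subseteq R''$.

For $x\in R$, let $H_x$ be the closed subgroup generated by $x$ and $R'$. It is normal in $P_0$, because $R/R'$ is central in $P_0/R'$. The group $H_x/R''$ is topologically generated by one element and a central subgroup, so it is abelian. Hence $[P_0,x]\subseteq H_x'\subseteq R''$.

It follows that $R'=R''$. By solvability $R'$ is trivial, so $R$ is central in $P_0$. Then $\operatorname{Ad}(P_0)$ is a continuous image of $P_0/R$, so it is compact, and hence $\operatorname{Ad}(P)$ is compact. Exponentiating small balls for an invariant inner product shows that $P$ is SIN. This contradiction proves the claim.

For such an $H$, the connected group $P_0$ acts nontrivially on $H/H'$. So $H/H'$ is not discrete, and the second countable group $\widehat H$ is not compact. The $P_0$-fixed characters form a proper subgroup of $\widehat H$. Two translates of its complement cover $\widehat H$, so this complement is not relatively compact.

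Let $\Lambda$ be a sequence of distinct non-fixed characters tending to infinity. Their stabilizers do not contain $P_0$, so they are not open. Since $P_0$ is open in $P$, condition (★) holds in $P$.

Finally, pull $H$ and $\Lambda$ back to $G$. The quotient map $G\to P$ is open, and $\widehat H$ embeds as a closed subgroup of the character group of the preimage of $H$. So (★) holds in $G$. ∎

Condition (★) passes from an open subgroup to the whole group, and open subgroups of amenable groups are amenable. Lemma 5.1 and Theorem 4.1 therefore prove the first assertion of Theorem A and the "if" part of the second.

Conversely, suppose that $G$ carries a proper approximately amenable Segal algebra $S$. Then $G$ is not SIN, by Alaghmandan's theorem [2].

Amenability of $G$ is also known (see [5, §5]), and we include the short proof. Extend the character $I(f)=\int f$ to $S^\#$ by $I(1)=1$, and fix $b\in S$ with $I(b)=1$. Given a finite $X\subseteq G$, apply (D) to $\{\delta_xb-b:x\in X\}$. Then $f=b\cdot(\mathrm{id}\otimes I)(M)$ has integral $1$, and $\|\delta_xf-f\|_1\le\varepsilon$ for $x\in X$. The probability density $|f|/\|f\|_1$ satisfies the same inequalities. So $G$ is amenable by Day's criterion. ∎

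## 6. An obstruction to approximate amenability

The telescoping argument below descends from [7], [5] and [4]. The criterion in [4] needs infinitely many exactly orthogonal, multiplier-bounded elements. We replace these by a finite system of relations of the form $ab=a'b'$, which can be built by successive approximation.

Let $E=A\oplus A$ with the maximum norm. Let $A^\#$ act coordinatewise on both sides. For $f\in E^*$ and $x\in E$, define $f\cdot x$ and $x\cdot f$ in $A^*$ by
$$(f\cdot x)(c)=f(xc),\qquad(x\cdot f)(c)=f(cx)\qquad(c\in A).$$
For $s=(a,a',b,b')\in E^4$, put
$$D^R(f,s)=|f(a)-1|+|f(a')|+\|f\cdot a\|+\|f\cdot a'\|,$$
$$D^L(f,s)=|f(b)-1|+|f(b')|+\|b\cdot f\|+\|b'\cdot f\|.$$
Superscripts denote coordinates. Call $s$ *balanced* if $a^ib^j=a'^{\,i}b'^{\,j}$ for all $i,j\in\{1,2\}$.

**Lemma 6.1.** *Let $s$ be balanced and let $f_n\in E^*$ for $n\ge1$. Put $D_n=D^R(f_n,s)$ for odd $n$ and $D_n=D^L(f_n,s)$ for even $n$. Suppose that $D_n\to0$ and*
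$$\Sigma:=\sum_{n\ge1}\big(D_n\|f_{n+1}\|+D_{n+1}\|f_n\|\big)<\infty .$$
*Then (D) fails. If $A$ is completely contractive, the operator space version of (D) also fails.*

*Proof.* Suppose that $M$ satisfies (D) for the eight coordinates of $s$. Since $\pi(M)=1$, we can write
$$M=1\otimes1-u\otimes1-1\otimes v+d$$
with $u,v\in A$ and $d\in A\widehat\otimes A$. For $c\in A$,
$$cM-Mc=(c-cu)\otimes1-1\otimes(c-vc)+\Delta(c),$$
where
$$\Delta(c)=cd-dc+u\otimes c-c\otimes v .$$
So for each coordinate $c$ of $s$, the elements $c-cu$, $c-vc$ and $\Delta(c)$ have norm at most $\varepsilon$. Direct expansion gives

$$\Delta(pq)=p\Delta(q)+\Delta(p)q+(p-pu)\otimes q-p\otimes(q-vq). \tag{6.1}$$

Put $\gamma_n=f_n(a-au)$ for odd $n$, and $\gamma_n=f_n(b-vb)$ for even $n$. Then $|\gamma_n|\le\varepsilon\|f_n\|$.

Let $n$ be odd and $m$ even. Write $f=f_n$ and $g=f_m$, and set
$$T=\sum_{i,j}(f^i\otimes g^j)\big(\Delta(a^ib^j)\big).$$
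We have
$$\sum_{i,j}(f^i\otimes g^j)\big(a^i\Delta(b^j)\big)=\sum_j\big((f\cdot a)\otimes g^j\big)\big(\Delta(b^j)\big),$$
and similarly on the other side. Hence (6.1) gives
$$\big|T-\gamma_n\,g(b)+f(a)\,\gamma_m\big|\le\varepsilon\big(\|f\cdot a\|\,\|g\|+\|f\|\,\|b\cdot g\|\big).$$
Since $s$ is balanced, we may also compute $T$ from $a'$ and $b'$. Then (6.1) gives
$$|T|\le\varepsilon\big(|f(a')|+\|f\cdot a'\|\big)\|g\|+\varepsilon\|f\|\big(|g(b')|+\|b'\cdot g\|\big).$$
Combine these estimates with the identity
$$\gamma_n-\gamma_m=\big(\gamma_ng(b)-f(a)\gamma_m\big)+\gamma_n\big(1-g(b)\big)+\big(f(a)-1\big)\gamma_m .$$
The result is
$$|\gamma_n-\gamma_m|\le\varepsilon\big(D_n\|f_m\|+D_m\|f_n\|\big).$$

Summing over consecutive indices gives $|\gamma_n|\le\varepsilon(\|f_1\|+\Sigma)$ for all $n$. But along odd $n$,
$$\gamma_n=f_n(a)-(f_n\cdot a)(u)\longrightarrow1 .$$
This is impossible when $\varepsilon$ is small.

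We used only two metric properties of the tensor norm: the coordinate projections on $A^\#\widehat\otimes A^\#$ are contractive, and $\|\phi\otimes\psi\|\le\|\phi\|\|\psi\|$ for functionals $\phi,\psi$. Both also hold for the operator space projective tensor norm. ∎

We now construct the data required by Lemma 6.1. Let $A_0$ be a subalgebra of $A$, and put $E_0=A_0\oplus A_0$. Consider the following condition.

> **(R)** For each $x\in E_0$ there is $\kappa_R(x)\ge1$ with this property. For every $c\in A_0$ and $\eta>0$ there are $z\in E_0$ and $f\in E^*$ such that
> $$\|z\|\le1,\qquad\|f\|\le\kappa_R(x),\qquad f(z)=1,$$
> and each of $|f(x)|$, $\|f\cdot x\|$, $\|f\cdot z\|$, $\|zc\|$ is at most $\eta$.

Condition **(L)** is its mirror image, with constants $\kappa_L(x)$ and with $x\cdot f$, $z\cdot f$, $cz$ in place of $f\cdot x$, $f\cdot z$, $zc$. It is essential that the constants do not depend on $c$ or $\eta$.

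**Proposition 6.2.** *Suppose that $A_0$ has a two-sided approximate identity and satisfies (R) and (L). Then there are $s$ and $(f_n)$ as in Lemma 6.1.*

*Proof.* We construct $x_n,y_n\in E_0$ and $h_n\in A^\#$, with $h_n\in A_0$ for even $n$ and $1-h_n\in A_0$ for odd $n$. Set
$$s_n=(a_n,a_n',b_n,b_n')=\big(x_nh_n,\ x_n(1-h_n),\ (1-h_n)y_n,\ h_ny_n\big).$$
Each $s_n$ is balanced, because $h_n$ commutes with $1-h_n$.

We also choose step sizes $t_n\in(0,1]$ and bounds $B_n\ge1$, each fixed two steps before it is used. Start with
$$x_0=y_0=0,\quad h_0=0,\quad t_1=1,\quad t_2=\tfrac12,$$
$$B_0=1,\quad B_1=\kappa_R(0)/t_1,\quad B_2=\kappa_L(0)/t_2 .$$

At the start of step $n\geq1$, the numbers $t_j$ and $B_j$ are known for $j\le n+1$. Put
$$\theta_n=2^{-n}/\max(B_{n-1},B_{n+1}).$$
Choose $e\in A_0$ such that $\|x_{n-1}(1-e)\|$ and $\|(1-e)y_{n-1}\|$ are at most $t_{n+1}$.

*Odd $n$.* Here $B_n=\kappa_R(x_{n-1})/t_n$. Put $h_n=h_{n-1}+(1-e)$ and $c=1-h_n\in A_0$. Apply (R) to $x_{n-1}$, $c$ and some $\eta\le1$, obtaining $z$ and $f$. Set
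$$x_n=x_{n-1}+t_nz,\qquad y_n=y_{n-1},\qquad f_n=f/t_n .$$
Then $\|f_n\|\le B_n$, $|f_n(x_n)-1|\le\eta/t_n$ and $\|f_n\cdot x_n\|\le2\eta/t_n$. Since $a_n=x_n-x_nc$ and $a_n'=x_nc$,
$$D^R(f_n,s_n)\le|f_n(x_n)-1|+(1+4\|c\|)\,\|f_n\cdot x_n\| .$$
Take $\eta$ so small that this is at most $\theta_n/2$.

The entries change as follows:
$$a_n-a_{n-1}=x_{n-1}(1-e)+t_n(z-zc),$$
$$a_n'-a_{n-1}'=-x_{n-1}(1-e)+t_nzc,$$
$$b_n'-b_{n-1}'=-(b_n-b_{n-1})=(1-e)y_{n-1}.$$
So $a$ and $a'$ each move by at most $3t_n$, while $b$ and $b'$ each move by at most $t_{n+1}$.

*Even $n$.* Here $B_n=\kappa_L(y_{n-1})/t_n$. Put $h_n=h_{n-1}-(1-e)$ and $c=h_n\in A_0$. Apply (L) to $y_{n-1}$ and $c$, and set
$$x_n=x_{n-1},\qquad y_n=y_{n-1}+t_nz,\qquad f_n=f/t_n.$$
Now $b_n=y_n-cy_n$ and $b_n'=cy_n$. For small $\eta$, the mirror computation gives $\|f_n\|\le B_n$ and $D^L(f_n,s_n)\le\theta_n/2$. This time $b$ and $b'$ each move by at most $3t_n$, while $a$ and $a'$ each move by at most $t_{n+1}$.

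*End of step $n$.* Put
$$t_{n+2}=\min\{t_{n+1}/2,\ \theta_n/(48B_n)\}.$$
Put $B_{n+2}=\kappa_R(x_n)/t_{n+2}$ if $n$ is odd, and $B_{n+2}=\kappa_L(y_n)/t_{n+2}$ if $n$ is even. This is the value required at step $n+2$, because $x_{n+1}=x_n$ for odd $n$ and $y_{n+1}=y_n$ for even $n$.

Since $\sum t_n<\infty$, the $s_n$ converge to a balanced $s$. After step $n$, each of the two entries that occur in $D_n$ moves in total by at most
$$4(t_{n+2}+t_{n+4}+\cdots)\le6t_{n+2}.$$
Therefore
$$D_n\le\theta_n/2+4B_n\cdot6t_{n+2}\le\theta_n .$$
Hence $D_n\to0$ and $\Sigma\le\sum_n(2^{-n}+2^{-n-1})<\infty$. ∎

## 7. Proof of Theorem B

Suppose that $A$ has no bounded approximate identity. In each case we verify the hypotheses of Proposition 6.2. Lemma 6.1 then gives a contradiction. By symmetry, only (R) needs to be checked.

### Case (a)

Take $A_0=A$. Let $(e_\alpha)$ be an approximate identity with multiplier bound $C$. By assumption it is unbounded in norm.

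Given $x$, $c$ and $\eta$, choose $e=e_\alpha$ with $\|(1-e)x\|\le\eta/2$. Put $z=(e_\beta/\|e_\beta\|,\,0)$, where $\|e_\beta\|$ is large. For all $w\in A$,

$$\|zw\|,\ \|wz\|\le C\|w\|/\|e_\beta\|. \tag{7.1}$$

In particular, we may assume that $\|(1-e)z\|\ge1/2$. Choose $f_0\in E^*$ with $\|f_0\|\le2$ and $f_0((1-e)z)=1$, and define $f(y)=f_0((1-e)y)$.

Then $f(z)=1$ and $\|f\|\le2(1+C)$. Both $|f(x)|$ and $\|f\cdot x\|$ are at most $\eta$. By (7.1), so are $\|f\cdot z\|$ and $\|zc\|$, once $\|e_\beta\|$ is large enough. Thus (R) holds with $\kappa_R=2(1+C)$.

### Case (b)

Take $A_0=\{x\in A:x\in xA\}$. This is an ideal: if $1-p$ annihilates $x$ and $1-p'$ annihilates $x'$, then $(1-p)(1-p')$ annihilates both. We use the following fact.

> **(U)** If $J$ is a dense ideal of $A$ and $F\subseteq A_0$ is finite, then some $p\in J$ satisfies $px=x$ for all $x\in F$.

To prove it, take $p_0\in A$ with $p_0x=x$ for all $x\in F$, and $p_1\in J$ with $\|p_0-p_1\|<1$. Then $p=(1-p_0+p_1)^{-1}p_1$ works.

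Taking $J=A_0$ shows that $A_0$ has an approximate identity.

Given $x\in E_0$, fix $p\in A_0$ with $px=x$. We prove (R) with $\kappa_R(x)=2\|1-p\|$. Given $c\in A_0$, choose $q\in A_0$ with $qp=p$ and $qc=c$. Put $I=(1-q)A_0$, so that $pI=cI=0$.

**Claim.** *For every $K>0$ there is $z\in I\oplus I$ with $\|z\|\le1$ such that $\|z-zu\|\ge1/2$ whenever $u\in A$ and $\|u\|\le K$.*

Suppose that this fails for some $K$. Normalizing the two coordinates separately, we find that for any $z^1,z^2\in I$ there is $u\in A_0$ with

$$\|u\|\le K,\qquad\|z^i(1-u)\|\le\tfrac12\|z^i\|\quad(i=1,2). \tag{7.2}$$

Here density allows us to take $u$ in $A_0$.

We iterate (7.2) in the manner of Altman [3], using the second coordinate to keep the iterates bounded. Fix $a\in A_0$ and put $w_0=0$. Given $w_n\in A_0$, let $u_n$ satisfy (7.2) for
$$z^1=(1-q)a(1-w_n),\qquad z^2=(1-q)w_n,$$
and put $w_{n+1}=u_n+w_n(1-u_n)$. Then $1-w_{n+1}=(1-w_n)(1-u_n)$. By induction,
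$$\|(1-q)a(1-w_n)\|\le2^{-n}\|(1-q)a\|,\qquad\|(1-q)w_n\|\le2K\|1-q\| .$$

Put $e_n=q+(1-q)w_n$. Then $ae_n\to a$, and $\|e_n\|\le\|q\|+2K\|1-q\|$, a bound independent of $a$. Given a finite subset of $A_0$, choose $a$ by (U) to act as a unit on it. Then $ye_n\to y$ for every $y$ in that subset. Since $A_0$ is dense, $A$ has a bounded approximate identity. This contradiction proves the claim.

Apply the claim with $K=1/\eta$. The convex set $\{z-zu:\|u\|\le K\}$ misses the open ball of radius $1/2$. By the Hahn–Banach theorem there is $f_0\in E^*$ of norm one with $\operatorname{Re}f_0\ge1/2$ on this set. Thus
$$1\ge\operatorname{Re}f_0(z)\ge\tfrac12+K\|f_0\cdot z\| .$$
Define $f(y)=f_0((1-p)y)/f_0(z)$. Since $pz=0$ and $(1-p)x=0$,
$$\|f\|\le2\|1-p\|,\qquad f(z)=1,\qquad f(x)=0,\qquad f\cdot x=0,\qquad\|f\cdot z\|\le\eta .$$
Also $zc=0$. This proves (R) and completes the proof of Theorem B. ∎

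## 8. Proof of Theorem C

**Part 1.** By Theorem B(a) and (3.1), it suffices to find a multiplier-bounded approximate identity in $S$.

If $S$ is symmetric, it is an essential Banach $L^1(G)$-bimodule. So any bounded approximate identity of $L^1(G)$ that lies in $S$ will do.

If $S$ is pseudosymmetric, use probability densities $u\in S$ whose supports shrink to the identity inside a fixed compact set $Q$. By the closed graph and uniform boundedness theorems, the right translations by elements of $Q$ are uniformly bounded on $S$. The $S$-valued integrals
$$uf=\int u(y)\,\delta_yf\,dy,\qquad fu=\int u(y)\,f\delta_y\,dy$$
then show that these $u$ form a multiplier-bounded approximate identity.

**Part 2.** Compactly supported functions are dense in $A(G)$. For each compact set there is a function in $A(G)$ equal to $1$ on it [8]. So $A(G)$ satisfies hypothesis (b) of Theorem B.

If $A(G)$ is operator approximately amenable, it therefore has a bounded approximate identity. By Leptin's theorem [16], $G$ is amenable. Conversely, if $G$ is amenable, then $A(G)$ is operator amenable by Ruan's theorem [19].

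**Part 3.** The identity component $G_0$ is open, so sufficiency follows from the theorem of Ghahramani and Stokke [12] quoted in the introduction.

Conversely, let $A(G)$ be approximately amenable. Then $G$ is amenable by Part 2. The quotient $A(G_0)$ is approximately amenable and commutative. Inner derivations into its dual vanish, so it is weakly amenable. By the theorem of Lee, Ludwig, Samei and Spronk [14], a connected Lie group with weakly amenable Fourier algebra is abelian.

**Part 4.** The argument works for any algebra $A$ as in Theorem B(b). An abstract Segal algebra of $A$ is a dense ideal $S$ that is a Banach algebra in a norm satisfying
$$\|s\|_A\le C\|s\|_S,\qquad\|as\|_S\le C\|a\|_A\|s\|_S\qquad(a\in A,\ s\in S).$$
By (U) with $J=S$, every $x\in A_0$ lies in $xS\subseteq S$.

Suppose that $S$ is approximately amenable. Then it has an approximate identity, so each $s\in S$ is approximated in $S$ by products $su$ with $u\in S$. Approximating $u$ in the norm of $A$ by elements of $A_0$ shows that $A_0$ is dense in $S$.

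By Theorem B(b), $S$ has a bounded approximate identity. As in (3.1), the norms of $S$ and $A$ are then equivalent on $S$, so $S=A$. ∎

## 9. Questions not settled here

1. Does every amenable non-SIN group carry a proper approximately amenable Segal algebra? We have proved this for almost connected groups and, more generally, under (★).
2. Does every approximately amenable Banach algebra have a bounded approximate identity on at least one side? Theorem 4.1 shows that one side is the most that can be expected, even for Segal algebras.
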